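\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Smooth CY structures in higher genus]{Smooth Calabi-Yau structures in higher genus and rational ellipticity}
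\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the correlators of every genus in the field theory attached to a smooth Calabi-Yau algebra, in terms of the bimodules that can be built from the diagonal. For chains on the based loop space of a simply connected closed manifold this gives a dichotomy: the correlators are nontrivial in all genera if the manifold is rationally elliptic, and null-homotopic in all large genera if it is not. We also show that for smooth affine Calabi-Yau varieties the closed operations with one output are determined, up to units, by genus zero, and that for negatively curved manifolds all closed operations of positive genus vanish.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The starting point of this paper is a pair of articles by Kontsevich, Takeda and Vlassopoulos. In \cite{KTV21} they show that a pre-Calabi-Yau structure on an algebra $A$ makes chains on moduli spaces of surfaces act on $A$ and on its Hochschild complex. In \cite{KTV23} they obtain such a structure from any smooth Calabi-Yau structure, by a noncommutative Legendre transform. Their stated reason for wanting an explicit transform is to calculate the resulting operations. Their main example is the algebra $C_*(\Omega M)$ of chains on the based loop space of a closed oriented manifold, where one gets a version of string topology.

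In genus zero these operations include the familiar Batalin-Vilkovisky structure on the homology of the free loop space $LM$. The operations of positive genus, first defined in families by Godin \cite{God07}, are much less understood. Tamanoi proved that they vanish on classes of degree zero and on stable classes \cite{Tam10,Tam09}; the question of what remains is raised for instance in \cite{DPR15}. Nontrivial higher operations have been found in neighbouring settings, namely for Sullivan diagrams \cite{Wah16} and for classifying spaces of groups \cite{Lah17}. Our purpose here is to identify the property of $A$, or of $M$, that the positive genus part of the theory measures.

Let us describe the object we study. Let $d$ be the Calabi-Yau dimension and $Z$ the Hochschild cochain complex of $A$; for a manifold, $Z \simeq C_*(LM)[-d]$. Fix a surface $\Sigma_g$ of genus $g$ with one outgoing circle, and let any number of inputs move around in it. Together with their compatibilities with genus zero, these operations form one map of $Z$-modules
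\[ \Phi_g : \int_{\Sigma_g} Z \longrightarrow Z[2gd] \]
out of factorization homology, which we call the \emph{correlator}. It records the action of the homology of all the framed surface braid groups of genus $g$, and the secondary operations built from them. For a manifold, $Z$ acts on the cochains $C^*(M)$, and we write $\Phi^M_g = C^*(M) \otimes_Z \Phi_g$. This should be read as the correlator of a surface whose boundary is free to move in $M$.

Recall that a simply connected closed manifold is \emph{rationally elliptic} if $\pi_*(M) \otimes \QQ$ has finite total dimension, and \emph{rationally hyperbolic} otherwise. Our main result, Theorem \ref{thm:dichotomy}, says that positive genus detects exactly this alternative.

\begin{theorem*}
Let $M$ be a simply connected closed manifold of dimension $d$.
\begin{enumerate}[(1)]
\item If $M$ is rationally elliptic, then for every $g$ the map $\Phi^M_g$ is a quasi-isomorphism, and $\Phi_g$ is not null-homotopic as a map of $Z$-modules.
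\item If $M$ is rationally hyperbolic, then $\Phi^M_g$ is not a quasi-isomorphism for any $g \ge 1$. Both maps vanish on cohomology for $g > d$, and $\Phi_g$ is null-homotopic as a map of $Z$-modules for $g > 2d$.
\end{enumerate}
\end{theorem*}

The proof rests on a formula that holds for every smooth CY algebra, which we establish in Section \ref{sec:handle}. Let $\cD$ be the category of bimodules that can be built from the diagonal. We show that the inputs moving in a band of the surface assemble into the projector onto $\cD$, and that the operation attached to the band compares this projector with the identity. As a result $\Phi_g$ comes from the $g$th tensor power of a single map of bimodules $\varphi : \cH \to A$. In Section \ref{sec:manifolds} we analyze this map for manifolds. In the elliptic case a finite Postnikov tower shows that $\cD$ contains the trivial bimodule. In the hyperbolic case we use the finiteness of the radical of the homotopy Lie algebra \cite{FHJLT88} to show that $\varphi$ is nilpotent.

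For two classes of algebras we also treat the families in which the surface itself varies. If $A$ is smooth and commutative, then $\Phi_g$ is a quasi-isomorphism (Theorem \ref{thm:commutative}). It follows that for an affine CY variety, and in particular for the circle studied in \cite{KTV23}, genus zero determines all closed operations with one output, up to one unit in each genus. At the other extreme, if $A$ is concentrated in degree zero, has trivial center and has dimension $d \ge 2$, then every closed operation of positive genus vanishes (Theorem \ref{thm:centerless}). This covers all negatively curved manifolds.

Let us mention the closest earlier work. Markarian \cite{Mar17} proved that the factorization homology of a Weyl $n$-algebra over a closed manifold is one-dimensional, a statement related to earlier results of Gwilliam; Theorem \ref{thm:commutative} is a relative of it. Building modules from the diagonal is a known way of characterizing complete intersections, in algebra \cite{BILP22} and in rational homotopy theory \cite{GHS13}, and our use of $\cD$ is modeled on these results. Sullivan \cite{Sul07} observed that certain equivariant string operations of hyperbolic manifolds vanish for degree reasons, and Theorem \ref{thm:centerless} is also proved by counting degrees.

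Two limits of these results should be stated. For simply connected hyperbolic manifolds we do not determine the operations in which the complex structure of $\Sigma_g$ varies. Also, by string topology we mean the field theory of $C_*(\Omega M)$, as in \cite{KTV23,Lur09}; we do not prove that it agrees with the constructions of \cite{God07,Bia25}.

\subsection*{Notation and conventions}
We work over a field $\kk$ of characteristic zero. Complexes are graded cohomologically, and tensor products, $\Hom$ and colimits are derived. We write $A^e = A \otimes A^{\mathrm{op}}$ and $A^! = \Hom_{A^e}(A,A^e)$, and $C_*(A,X) = A \otimes_{A^e} X$ for Hochschild chains. The tensor product over $A$ is denoted by juxtaposition: $XY = X \otimes_A Y$.

For an object $X$, we write $\Loc(X)$ and $\Thick(X)$ for the localizing and thick subcategories it generates. If $X$ is compact, then $X \otimes_{\End(X)} -$ is fully faithful with image $\Loc(X)$, its right adjoint is $\Hom(X,-)$, and every object of $\Loc(X)$ is a filtered colimit of objects of $\Thick(X)$; see for instance \cite{DG02}.

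A map of modules is a \emph{ghost} if it is zero on cohomology. We will use the ghost lemma \cite{Chr98}: if $Y$ has a filtration with $n$ steps whose quotients are sums of shifts of free modules, then any map out of $Y$ becomes null after composing with $n$ ghosts.

\section{Field theories and their correlators}\label{sec:theories}

\subsection{Nondegenerate theories}
By a \emph{field theory of dimension $d$} we mean a homotopy algebra over the two-colored dg PROP of chains on moduli spaces of open-closed surfaces. Each component of a surface has at least one input and one output, and the chains have coefficients in the $d$th power of the determinant local system. We write $A$ for the value on the interval and $Z[d]$ for the value on the circle. The surfaces of genus zero with one output make $A$ into an algebra, and $Z$ into a framed $E_2$-algebra acting on it. In particular there is a map of algebras
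\begin{equation}\label{eq:CO}
Z \longrightarrow \End_{A^e}(A).
\end{equation}

Let us call a complex with two commuting $A$-bimodule structures a \emph{kernel}. We denote its four actions by $l_1,r_1$ and $l_2,r_2$. Two bimodules give a kernel $X \boxtimes X'$. The \emph{identity kernel} is $I = A \otimes A$, where $l_1,r_2$ act on the first factor and $l_2,r_1$ act on the second.

Let $Q$ be a square in which two opposite sides are open outputs. Placing open inputs along the other two sides gives a map of kernels $A \boxtimes A \to I[d]$, the \emph{saddle}; the four actions sit at the four corners. Its adjoint is a map of bimodules
\begin{equation}\label{eq:saddle}
A \longrightarrow \Hom_{A^e}(A,I)[d] = A^![d].
\end{equation}

\begin{definition}
A field theory is \emph{nondegenerate} if $A$ is unital and smooth, and the maps \eqref{eq:CO} and \eqref{eq:saddle} are quasi-isomorphisms.
\end{definition}

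Every smooth CY structure of dimension $d$ on $A$ gives such a theory. Indeed, by \cite[Sec.~4.1]{KTV23} it gives a pre-CY structure whose component $m_{(2)}$ is a quasi-isomorphism $A \to A^![d]$. By \cite[Thm.~1]{KTV21}, a pre-CY structure gives an action of the open-closed PROP on the pair $(A, C_*(A,A))$. In that theory \eqref{eq:saddle} is $m_{(2)}$, and \eqref{eq:CO} is composition with $m_{(2)}$, represented by the ribbon quiver of \cite[Lem.~1]{KTV23}. Another construction is outlined in \cite[Sec.~4.2]{Lur09}. Our arguments apply to any nondegenerate theory, and from now on we fix one.

\subsection{Correlators}
Let $\Sigma$ be a connected surface with some outputs and no inputs. The rest of its boundary is called free. A nonempty collection of disjoint discs in the interior and half-discs on the free boundary turns $\Sigma$ into a surface with inputs, and so defines an operation. These operations are compatible with inclusions of discs. Passing to the colimit we get the \emph{correlator} $\Phi_\Sigma$, a map from the factorization homology $\int_\Sigma (Z,A)$ to a shift of the tensor product of the outputs. The outputs themselves are removed from $\Sigma$ when forming this factorization homology. If there is no free boundary we write $\int_\Sigma Z$.

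It does no harm that the empty collection is missing. Adjoining new units gives the algebras $Z \times \kk$ and $A \times \kk$. Their factorization homology over a connected surface is $\int_\Sigma(Z,A) \times \kk$, and its augmentation ideal is the colimit over nonempty collections.

We will use two properties of factorization homology from \cite{AFT17}. It is invariant under isotopy equivalences, and it satisfies excision: gluing surfaces along a collar gives the relative tensor product over the algebra of the collar. The terms of the bar construction computing this tensor product are again given by collections of discs. So the gluing axiom of the field theory says that, when a surface is cut along outputs, its correlator is the composite of those of the pieces, as a map out of the relative tensor product.

For the surface $\Sigma_g$ of genus $g$ with one closed output we obtain
\[ \Phi_g : \int_{\Sigma_g} Z \longrightarrow Z[2gd]. \]
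This is a map of $Z$-modules, where $Z$ acts by inserting discs near the output. It is homotopy invariant under the diffeomorphisms that fix the boundary; these form a group equivalent to the mapping class group $\Gamma_{g,1}$. The moduli space with $p$ closed inputs is the homotopy quotient, by this group, of the space of embeddings of $p$ discs in $\Sigma_g$. Thus $\Phi_g$, as an invariant map, determines all closed operations of genus $g$ with one output.

\subsection{The saddle as a projector}
Let $\cD = \Loc(A)$ be the localizing subcategory of bimodules generated by the diagonal. Since $A$ is smooth and \eqref{eq:CO} is a quasi-isomorphism, $A \otimes_Z -$ identifies $Z$-modules with $\cD$.

We now allow closed inputs in the square $Q$. By excision, its correlator is a map of kernels
\[ m : P \longrightarrow I, \qquad P := \Big(\int_Q (Z,A)\Big)[-d] \simeq (A \otimes_Z A)[-d]. \]
Let $R$ be the cone of $m$. The next lemma says that $P$ is the projection of $I$ to $\cD$.

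\begin{lemma}\label{lem:projector}
The kernel $P$ lies in $\Loc(A \boxtimes A)$. With respect to the first bimodule structure on $R$ we have $\Hom_{A^e}(D,R) = 0$ for all $D \in \cD$, and $A \otimes_{A^e} R = 0$.
\end{lemma}
\begin{proof}
The first claim follows from the bar construction for $A \otimes_Z A$. Since the diagonal is compact,
\[ \Hom_{A^e}(A, A \otimes_Z A) \simeq Z \otimes_Z A \simeq A. \]
Under this identification $\Hom_{A^e}(A,m)$ is a shift of \eqref{eq:saddle}, because $m$ restricts to the saddle when there are no closed inputs. So $\Hom_{A^e}(A,R) = 0$, and the same follows for every $D \in \cD$. Finally, $A \otimes_{A^e} R \simeq A^! \otimes_{A^e} R\,[d] \simeq \Hom_{A^e}(A,R)[d]$.
\end{proof}

\section{The handle bimodule}\label{sec:handle}

\subsection{A formula for the correlators}
Two kernels can be interlaced to give a bimodule. This operation preserves colimits in each variable and is given on external products by
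\[ \langle X \boxtimes X',\ Y \boxtimes Y' \rangle = X\,Y\,X'\,Y'. \]
From the definition of $I$ we get
\begin{equation}\label{eq:contract}
\langle X \boxtimes X', I \rangle \simeq X \otimes C_*(A,X'), \qquad \langle I, I \rangle \simeq A \otimes_A A \otimes_A A \otimes_A A \simeq A.
\end{equation}

\begin{definition}
The \emph{handle bimodule} is $\cH = \langle P,P \rangle$, and the \emph{handle map} is $\varphi = \langle m,m \rangle : \cH \to A$.
\end{definition}

By Lemma \ref{lem:projector}, $\cH$ lies in $\cD$. We write $\varphi^g : \cH^g \to A$ for the $g$th tensor power of $\varphi$ over $A$.

\begin{theorem}\label{thm:formula}
There is a quasi-isomorphism of bimodules
\[ A \otimes_Z \int_{\Sigma_g} Z\,[-2gd] \simeq \cH^g \]
under which $A \otimes_Z \Phi_g$ becomes $\pm\varphi^g$. Equivalently, up to shift and sign, $\Phi_g$ is the map of $Z$-modules $\Hom_{A^e}(A,\varphi^g)$.
\end{theorem}
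\begin{proof}
Let $\Sigma$ be the surface of genus $g$ with one boundary circle, made of one open output and one free arc. It is obtained by gluing the surface that defines \eqref{eq:CO} to the output of $\Sigma_g$. With its output removed, it is a half-plane joined by one band to the interior of $\Sigma_g$. Excision and gluing give
\[ \int_\Sigma (Z,A) \simeq A \otimes_Z \int_{\Sigma_g} Z, \qquad \Phi_\Sigma \simeq A \otimes_Z \Phi_g. \]
Here the bimodule structure comes from the two ends of the free arc.

We now decompose $\Sigma$ differently, starting with $g=1$. Take two squares $Q,Q'$, and a disc $\Delta$ with four open inputs and one open output. Glue the outputs of the squares to the inputs of $\Delta$ in the order $Q,Q',Q,Q'$. The result is $\Sigma$. Its free arc runs through the four free sides of the squares, again in the order $Q,Q',Q,Q'$, and consecutive sides are joined by free arcs of $\Delta$.

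Let us allow all inputs in the squares, but in $\Delta$ only open inputs along the free arcs. This gives a map of bimodules
\[ \iota : \Big\langle \int_Q (Z,A),\ \int_{Q'} (Z,A) \Big\rangle \longrightarrow \int_\Sigma (Z,A). \]
By gluing, $\Phi_\Sigma \circ \iota$ is $\langle m,m \rangle$ followed by the operation of $\Delta$, up to shift and to the sign that comes from trivializing the determinant. The operation of $\Delta$ is the multiplication $\langle I,I \rangle \to A$ of \eqref{eq:contract}.

It remains to see that $\iota$ is a quasi-isomorphism. In each square choose an arc joining the two free sides. Let $\Sigma^\circ$ be the union of a collar of the free boundary and of thin bands around these two arcs. Cutting $\Sigma$ along the arcs gives a disc, so the complement of $\Sigma^\circ$ is a half-disc adjacent to the output. Therefore, once the output is removed, $\Sigma^\circ \subset \Sigma$ is an isotopy equivalence. Now cut $\Sigma^\circ$ across the collar at the three inner free arcs of $\Delta$. This leaves two H-shaped regions, isotopy equivalent to $Q$ and $Q'$. The algebra attached to each cut is that of a half-plane, which is $A$. So excision identifies $\int_{\Sigma^\circ}(Z,A)$ with the source of $\iota$.

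For general $g$ we use a disc with $4g$ inputs and repeat the same pattern $g$ times. The free arc goes through the $g$ pairs of squares one after the other, so the same argument gives $\cH^g$ and $\varphi^g$. The last assertion holds because $A \otimes_Z -$ is fully faithful.
\end{proof}

\subsection{Localizing at a module}
For a left module $X$ we have the map $\varphi X : \cH X \to X$. Let us study it on the category generated by one perfect module $S$. Put
\[ S^\vee = \Hom_A(S,A), \qquad E = S \otimes_{\End_A(S)} S^\vee. \]
The evaluation $E \to A$ is a map of bimodules, and $EX \to X$ is a quasi-isomorphism for $X \in \Loc(S)$. Both maps $EE \to E$ are quasi-isomorphisms: one because $E$ lies in $\Loc(S)$ as a left module, the other because $S^\vee E \simeq S^\vee$. It follows that
\begin{equation}\label{eq:commute}
DE \xleftarrow{\ \simeq\ } EDE \xrightarrow{\ \simeq\ } ED \qquad \text{for all } D \in \cD,
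\end{equation}
since this holds for $D = A$ and is preserved by shifts and colimits.

\begin{proposition}\label{prop:local}
Let $S$ be a perfect $A$-module.
\begin{enumerate}[(a)]
\item There is an object $K \in \cD$ and a composite of bimodule maps $\psi : K \to E \to A$ such that $\varphi X$ factors through $\psi X$ for every $X \in \Loc(S)$.
\item If $S \otimes S^\vee \in \cD$, then $\varphi X$ is a quasi-isomorphism for every $X \in \Loc(S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a kernel $T$, let $T_E$ be the kernel obtained by tensoring with $E$ at the action $r_2$, so that $(X \boxtimes X')_E = X \boxtimes X'E$. Consider the chain of maps
\begin{equation}\label{eq:chain}
\langle P_E, P \rangle \longrightarrow \langle P_E, I \rangle \longrightarrow \langle I_E, I \rangle \simeq E \longrightarrow A.
\end{equation}
Its composite equals $\varphi \circ j$, where $j : \langle P_E,P \rangle \to \cH$ is induced by $E \to A$. We put $K = \langle P_E, I \rangle$, which lies in $\cD$ by Lemma \ref{lem:projector} and \eqref{eq:contract}, and we let $\psi$ be the composite of the last two maps.

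On external products, $jE$ is the map $XYX'EY'E \to XYX'Y'E$. By \eqref{eq:commute} this is a quasi-isomorphism when $Y' = A$. Since $P \in \Loc(A \boxtimes A)$, the map $jE$ is a quasi-isomorphism. So is $jX$ for $X \in \Loc(S)$, which proves (a).

For (b), all operations on $R$ refer to its first bimodule structure. By Lemma \ref{lem:projector},
\[ S^\vee R S \simeq \Hom_{A^e}(S \otimes S^\vee, R) = 0, \]
and hence $ERE = 0$. We claim that each map in \eqref{eq:chain} becomes a quasi-isomorphism after tensoring with $E$ on both sides.

The cone of the first map is $\langle P_E,R \rangle$. It is built from $\langle A \boxtimes E, R \rangle$, and $E \langle A \boxtimes E, R \rangle$ is a contraction of $ERE$, so it vanishes. The cone of the second map is $\langle R_E, I \rangle$. By \eqref{eq:contract} its bimodule structure is the first one of $R$, so it too is killed by tensoring with $E$ on both sides. The claim for the third map is clear.

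Thus $E \varphi E$ is a quasi-isomorphism. Since $\cH$ and $A$ lie in $\cD$, \eqref{eq:commute} shows that $\varphi E$ is one as well, which proves (b).
\end{proof}

\subsection{Examples}

\subsubsection{The circle}
Let $A = \kk[x^{\pm 1}]$, the algebra of chains on $\Omega S^1$, and put $t = x \otimes 1 - 1 \otimes x$. Then $\cD$ consists of the bimodules on whose cohomology $t$ is locally nilpotent, and $R = I[t^{-1}]$, where $t$ acts through $l_1,r_1$. In $\langle P,R \rangle$ these two actions are paired with the actions $r_1,l_2$ of $P$, for which $t$ is locally nilpotent. So $\langle P,R \rangle = 0$, and $\varphi$ is a quasi-isomorphism. Let us carry out this argument in general.

\subsubsection{Commutative algebras}
\begin{theorem}\label{thm:commutative}
Suppose that $A$ is a finitely generated smooth commutative algebra, concentrated in even degrees and with zero differential. Then $\Phi_g$ is a quasi-isomorphism for every $g$.
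\end{theorem}
\begin{proof}
Choose homogeneous generators $t_1,\dots,t_n$ of the kernel $J$ of the multiplication $A \otimes A \to A$. The homology modules of their Koszul complex are finitely generated over the regular ring $A$, so this complex lies in $\Thick(A)$. By \cite{DG02}, the Koszul complex generates the category of bimodules with $J$-power torsion cohomology, and the projection to this category is given by tensoring with the complex
\[ \bigotimes_i \big(A^e \to A^e[t_i^{-1}]\big) \]
that computes local cohomology. The diagonal is $J$-torsion, so this category is $\cD$.

By Lemma \ref{lem:projector}, $P$ is therefore the local cohomology of $I$ for the action of $J$ through $l_1,r_1$. The action of $J$ on $I$ through $l_2,r_1$ is zero. Hence $P$ is $J$-power torsion for this action too, that is, $P$ lies in $\cD$ as a bimodule through $l_2,r_1$.

The complex $\langle P,R \rangle$ is obtained by first tensoring this bimodule structure of $P$ with the first bimodule structure of $R$ over $A^e$, and then contracting one more pair of actions. Since $A \otimes_{A^e} R = 0$, it vanishes. Likewise $\langle R,I \rangle = 0$: it is the cone of the map $\langle P,I \rangle \to A$ between objects of $\cD$, and by Lemma \ref{lem:projector} and \eqref{eq:contract} it is killed by $\Hom_{A^e}(A,-)$. So $\varphi$ is a quasi-isomorphism, and we conclude by Theorem \ref{thm:formula}.
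\end{proof}

\begin{corollary}\label{cor:reconstruction}
Consider two nondegenerate field theories of dimension $d$ whose open sectors are the coordinate rings of smooth affine varieties, and suppose that their closed sectors are identified as framed $E_2$-algebras. Then for each $g \ge 1$ there is a unit $u_g \in H^0(Z)$ such that all closed operations of genus $g$ with one output in the second theory are homotopic to $u_g$ times those in the first.
\end{corollary}
\begin{proof}
The $Z$-module $\int_{\Sigma_g} Z$ and its action of $\Gamma_{g,1}$ depend only on the framed $E_2$-algebra. The invariant quasi-isomorphism $\Phi_g$ of the first theory identifies the space of invariant $Z$-linear maps $\int_{\Sigma_g} Z \to Z[2gd]$ with
\[ \mathrm{Map}\big(B\Gamma_{g,1}, \mathrm{Map}_Z(Z,Z)\big). \]
Since $Z$ has no cohomology in negative degrees, this is the discrete set $H^0(Z)$. The correlator of the second theory is a quasi-isomorphism, so it corresponds to a unit.
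\end{proof}

\section{Elliptic and hyperbolic manifolds}\label{sec:manifolds}
In this section $M$ is a closed connected oriented manifold of dimension $d$, and $A = C_*(\Omega M;\kk)$. The fundamental class gives a smooth CY structure on $A$, and $Z \simeq C_*(LM)[-d]$; see \cite[Sec.~2.2]{KTV23} and the references there.

Let us recall the usual dictionary. Modules over $A$ are local systems of complexes on $M$, and bimodules are local systems on $M \times M$. A space over $M \times M$ gives a bimodule, namely the chains on its homotopy fiber, and this construction preserves colimits. The diagonal gives $A$, and $M \times M$ itself gives the trivial bimodule $\kk$. The trivial module and the trivial bimodule are both perfect. By Poincar\'e duality, the dual $\Hom_A(\kk,A)$ of the trivial module is $\kk[-d]$, and the same holds for right modules.

We will apply Proposition \ref{prop:local} to $S = \kk$. In this case $S \otimes S^\vee \simeq \kk[-d]$, so the bimodule $E$ lies in $\Loc(\kk)$. We have $\End_A(\kk) \simeq C^*(M)$. Since $\kk$ is compact, Theorem \ref{thm:formula} gives, up to shift and sign,
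\begin{equation}\label{eq:PhiM}
\Phi^M_g := C^*(M) \otimes_Z \Phi_g \simeq \Hom_A(\kk, \varphi^g\, \kk).
\end{equation}

\subsection{The elliptic case}
\begin{proposition}\label{prop:elliptic}
Suppose that $M$ is a nilpotent space and that $\pi_{\ge 2}(M) \otimes \QQ$ is finite-dimensional. Then the trivial bimodule lies in $\cD$, and $\Phi^M_g$ is a quasi-isomorphism for every $g$.
\end{proposition}
\begin{proof}
Rationalizing the higher homotopy groups of $M$ does not change $A$ up to quasi-isomorphism. The resulting space is the top of a finite tower
\[ M_n \to M_{n-1} \to \dots \to M_0 = \mathrm{pt} \]
of principal fibrations, whose structure groups $G_j$ are connected Eilenberg-MacLane spaces. Put $A_j = C_*(\Omega M_j)$.

As an $A_j$-bimodule, $A_{j-1}$ corresponds to the space
\[ M_j \times_{M_{j-1}} M_j \simeq G_j \times M_j \]
over $M_j \times M_j$. This space is the colimit, over the points $\gamma \in G_j$, of the graphs of the translations by $\gamma$. As $G_j$ is connected, each graph is equivalent to the diagonal. So $A_{j-1} \in \Loc(A_j)$. Restriction to $A$-bimodules preserves colimits, and by induction $\kk = A_0$ lies in $\cD$.

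By Proposition \ref{prop:local}(b), $\varphi\,\kk$ is a quasi-isomorphism. Hence so is $\varphi^g\,\kk$, and we conclude by \eqref{eq:PhiM}.
\end{proof}

When the Euler characteristic is nonzero we can see this nontriviality in the homology of $LM$ itself. This applies for instance to complex projective spaces, Grassmannians and flag manifolds.

\begin{corollary}\label{cor:point}
If $M$ is simply connected and rationally elliptic, and $\chi(M) \neq 0$, then for every $g$ the image of $\Phi_g$ on cohomology contains the class of a point in $H_0(LM)$.
\end{corollary}
\begin{proof}
By Poincar\'e duality on $M \times M$, the homotopy classes of bimodule maps $\kk \to A[d]$ form the group $H_d(M)$. Let $j$ correspond to the fundamental class, and let $\epsilon : A \to \kk$ be the augmentation. Then $\epsilon j \in H^d(M \times M)$ is dual to the diagonal, and $\epsilon j \epsilon \in H^d(M)$ is its restriction to the diagonal, the Euler class. So $j\epsilon$ is a nonzero element of $H^d(Z) = H_0(LM) = \kk$.

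The bimodule map $\varphi^g\,\kk : \cH^g \kk \to \kk$ is a quasi-isomorphism, and $j \circ (\varphi^g\,\kk) = \varphi^g \circ (\cH^g j)$. So $j$, and with it $j\epsilon$, factors through $\varphi^g$.
\end{proof}

\subsection{Bimodules built from the diagonal}
Suppose now that $M$ is simply connected and rationally hyperbolic. Let $L = \pi_*(\Omega M) \otimes \kk$ be its homotopy Lie algebra. In this subsection we use homological degrees, so that $L$ is positively graded. By the Milnor-Moore theorem the homology of $A$ is the enveloping algebra $U = U(L)$. The following result shows in particular that the trivial bimodule is not in $\cD$.

\begin{proposition}\label{prop:torsionfree}
There is an element $y \in L$ of positive degree such that left multiplication by $y$ is injective on the homology of every bimodule $D \in \Thick(A)$.
\end{proposition}

We first need a lemma on abelian categories, a variant of Ringel's simplification \cite{Rin76}. For a class $\cV$ of objects, let $\Filt(\cV)$ be the class of objects having a finite filtration with quotients in $\cV$.

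\begin{lemma}\label{lem:filt}
If $\cV$ contains the kernel and cokernel of every map between its objects, then so does $\Filt(\cV)$.
\end{lemma}
\begin{proof}
Consider first $f : V \to X$ with $V \in \cV$. We show by induction on the length of the filtration of $X$ that $\ker f \in \cV$ and $\coker f \in \Filt(\cV)$. Choose $X' \subset X$ of smaller length with $X/X' \in \cV$, and let $V' \in \cV$ be the kernel of $V \to X/X'$. Then $\ker f = \ker(V' \to X')$, and $\coker f$ is an extension of $\coker(V \to X/X')$ by $\coker(V' \to X')$.

For a general map $f : Y \to X$ we use induction on the length of $Y$. Choose $V \subset Y$ in $\cV$ with $Y/V$ of smaller length, and let $\bar f : Y/V \to X/f(V)$ be the induced map. Its target is in $\Filt(\cV)$ by the first case. Then $\coker f = \coker \bar f$, and $\ker f$ is an extension of $\ker \bar f$ by $\ker(f|_V)$.
\end{proof}

If $\cV$ is a class of graded modules as in the lemma, closed under shifts, then the dg modules with homology in $\Filt(\cV)$ form a thick subcategory. Indeed, the homology of a cone is an extension of a kernel by a cokernel, and the homology of a retract is the kernel of an idempotent.

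\begin{proof}[Proof of Proposition \ref{prop:torsionfree}]
We use the theorem of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite{FHJLT88}: for a simply connected space of finite type and finite Lusternik-Schnirelmann category, the sum of all solvable ideals of $L$ is finite-dimensional. Every finite-dimensional graded ideal of $L$ is nilpotent, for degree reasons. So the sum $N$ of all such ideals is finite-dimensional.

The quotient $\bar L = L/N$ is nonzero, since $M$ is hyperbolic, and it has no nonzero finite-dimensional ideal. It has a nonzero element of even degree, for otherwise it would be abelian. Let $y \in L$ be a lift of such an element.

A graded $U$-bimodule is the same as a left $U$-module with a compatible adjoint action of $L$. Consider the abelian category of graded left $U(N)$-modules $Y$ with a compatible action of $L$ which is \emph{locally finite}, meaning that $Y$ is a union of finite-dimensional $L$-submodules. The induction $Y \mapsto U \otimes_{U(N)} Y$ is an exact functor from this category to bimodules. Let $\cV$ be its essential image. Since $N$ is finite-dimensional, $U(N)$ is locally finite, and so $U \in \cV$.

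The Poincar\'e-Birkhoff-Witt filtration of $U \otimes_{U(N)} Y$ is preserved by the adjoint action, and has quotients $\Sym^n(\bar L) \otimes Y$ for $n \ge 0$. On the associated graded, $y$ acts as multiplication by a nonzero even generator. So $y$ acts injectively on every object of $\cV$, and hence on every object of $\Filt(\cV)$.

We claim that for $n \ge 1$ the module $\Sym^n(\bar L) \otimes Y$ has no nonzero finite-dimensional $L$-submodule. An element $w$ of top degree in such a submodule would be invariant. Embed $\Sym^n(\bar L)$ in $\bar L^{\otimes n}$ and write
\[ w = \sum_i a_i \otimes b_i, \qquad a_i \in \bar L, \quad b_i \in \bar L^{\otimes (n-1)} \otimes Y, \]
with the $b_i$ linearly independent. For $x \in L$, invariance gives
\[ \sum_i [x,a_i] \otimes b_i = \sum_i \pm\, a_i \otimes x b_i. \]
So the $a_i$ span a nonzero finite-dimensional ideal of $\bar L$, a contradiction.

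It follows that $Y$ is exactly the locally finite part of $U \otimes_{U(N)} Y$. Every bimodule map between objects of $\cV$ preserves locally finite parts, and is therefore induced. By exactness of induction, $\cV$ is closed under kernels and cokernels. By Lemma \ref{lem:filt}, the dg bimodules with homology in $\Filt(\cV)$ form a thick subcategory, and this subcategory contains $A$.
\end{proof}

\subsection{The hyperbolic case}
\begin{proposition}\label{prop:ghost}
If $M$ is simply connected and rationally hyperbolic, then $\varphi X : \cH X \to X$ is a ghost for every left module $X$.
\end{proposition}
\begin{proof}
We first prove the same statement for the map $\psi : K \to E \to A$ of Proposition \ref{prop:local}(a). Write $K$ as a filtered colimit of objects $D \in \Thick(A)$, and let $f : D \to A$ be the restriction of $\psi$ to one of them. Since $D$ is compact and $E \in \Loc(\kk)$, the map $f$ factors through a bimodule $F \in \Thick(\kk)$.

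For a bimodule $Y$, let $Y^\dagger = \Hom_{A^{\mathrm{op}}}(Y,A)$ be the bimodule of maps of right modules. This is an exact contravariant functor, with $A^\dagger \simeq A$ and $\kk^\dagger \simeq \kk[-d]$. So $D^\dagger \in \Thick(A)$, and $F^\dagger$ has finite-dimensional total cohomology. As a map of right modules, $f$ defines a class in $H^0(D^\dagger)$ that comes from $H^0(F^\dagger)$. This class is therefore killed by a power of $y$, and by Proposition \ref{prop:torsionfree} it is zero. Thus $f$ is null as a map of right modules, so $fX$ is a ghost for every $X$. Passing to the filtered colimit, $\psi X$ is a ghost.

By Proposition \ref{prop:local}(a), $\varphi X$ is now a ghost for all $X \in \Loc(\kk)$. To reach the other modules we use the linear dual $A^* = \Hom_\kk(A,\kk)$. It is the colimit of its truncations $\tau^{\le n} A^*$. Since $M$ is simply connected, $A$ is connective and of finite type, with $H^0(A) = \kk$. So each truncation is a finite extension of shifts of $\kk$, and $A^* \in \Loc(\kk)$. Hence $\varphi A^*$ is a ghost.

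Now let $X$ be arbitrary. Because $\Hom_A(X,A^*) \simeq \Hom_\kk(X,\kk)$, every homogeneous linear form on $H^*(X)$ factors through the map induced by some module map $h : X \to A^*[n]$. By naturality,
\[ h \circ \varphi X = (\varphi A^*)[n] \circ \cH h, \]
which is a ghost. So every such linear form vanishes on the image of $\varphi X$ in cohomology.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:dichotomy}
Let $M$ be a simply connected closed manifold of dimension $d$, and consider any nondegenerate field theory of dimension $d$ with open sector $C_*(\Omega M;\kk)$.
\begin{enumerate}[(1)]
\item If $M$ is rationally elliptic, then for every $g$ the map $\Phi^M_g$ is a quasi-isomorphism, and $\Phi_g$ is not null-homotopic as a map of $Z$-modules.
\item If $M$ is rationally hyperbolic, then for $g \ge 1$ the image of $\Phi^M_g$ on cohomology does not contain $1 \in H^0(M)$. For $g > d$, both $\Phi_g$ and $\Phi^M_g$ vanish on cohomology. For $g > 2d$, the map $\Phi_g$ is null-homotopic as a map of $Z$-modules.
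\end{enumerate}
\end{theorem}
\begin{proof}
The first part of (1) is Proposition \ref{prop:elliptic}. The second follows because a null-homotopy of $\Phi_g$ would give one of $\Phi^M_g$.

For (2), write $\varphi^g$ as the composite
\[ \cH^g \xrightarrow{\ \varphi \cH^{g-1}\ } \cH^{g-1} \longrightarrow \dots \longrightarrow \cH \xrightarrow{\ \varphi\ } A. \]
By Proposition \ref{prop:ghost} these are $g$ ghosts. In the same way $\varphi^g\,\kk$ is a composite of $g$ ghosts. The identity of $\kk$ cannot factor through a ghost, so the first claim follows from \eqref{eq:PhiM}.

The skeleta of a $d$-dimensional cell structure on $M$ give filtrations with $d+1$ steps and free quotients, both of the module $\kk$ and of the bimodule $A$. By the ghost lemma, $\Hom_A(\kk,\varphi^g\,\kk)$ and $\Hom_{A^e}(A,\varphi^g)$ vanish on cohomology for $g \ge d+1$.

Finally, the skeleta of $M \times M$ give a filtration with $2d+1$ steps of any bimodule $Y$. Its quotients are sums of shifts of $A^e \otimes_\kk Y$, which are free. Applying the ghost lemma to the identity of $Y = \cH^g$, we find that $\varphi^g$ is null for $g \ge 2d+1$. By Theorem \ref{thm:formula}, so is $\Phi_g$.
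\end{proof}

In particular, on a rationally hyperbolic manifold every homology class of a framed surface braid group of genus $g > d$, on any number of strands, acts as zero on $H_*(LM)$.

\subsection{The fundamental group}
Proposition \ref{prop:elliptic} allows a nilpotent fundamental group. The same method shows that not much more can be allowed.

\begin{proposition}
Let $M$ be a closed connected oriented manifold. If for some $g \ge 1$ the image of $\Phi^M_g$ on cohomology contains $1$, then $\pi_1(M)$ is virtually nilpotent.
\end{proposition}
\begin{proof}
A finitely generated group that is not virtually nilpotent has an infinite quotient $G$ in which every nontrivial conjugacy class is infinite \cite{DM56,McL56}. Suppose that $\pi_1(M)$ has such a quotient. The endomorphisms of $\kk G$ as an $(H^*(A),\kk G)$-bimodule form its center, which is $\kk$. So the class $\cV$ of finite sums of shifts of $\kk G$ satisfies the hypothesis of Lemma \ref{lem:filt}. For $D \in \Thick(A)$, the cohomology of $D \otimes_A \kk G$ then lies in $\Filt(\cV)$, and in particular it is a free right $\kk G$-module.

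Let $f : D \to F \to A$ be as in the proof of Proposition \ref{prop:ghost}. The left action of $\pi_1(M)$ on the cohomology of $F \otimes_A \kk G$ is unipotent, while $\kk G$ has no nonzero invariant vector. So $f \otimes_A \kk G$ is a ghost. Its source has free cohomology, so it is null as a map of right $\kk G$-modules. Tensoring with $\kk$ over $\kk G$ shows that $f\kk$ is a ghost. Hence $\psi\,\kk$ and $\varphi\,\kk$ are ghosts, and the identity of $\kk$ does not factor through $\varphi^g\,\kk$.
\end{proof}

\section{Special case: trivial center}\label{sec:centerless}
We end with a case in which all closed operations of positive genus vanish, for every homology class of the moduli space and any number of outputs. Only the closed sector is used here. The hypothesis below holds for every smooth CY algebra of dimension $d \ge 2$ that is concentrated in degree zero and has center $\kk$.

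\begin{theorem}\label{thm:centerless}
Suppose that $d \ge 2$, that the cohomology of $Z$ lies in degrees $0,\dots,d$, and that $H^0(Z) = \kk$. Then for all $g,p,q \ge 1$, every homology class of the moduli space of surfaces of genus $g$ with $p$ closed inputs and $q$ closed outputs acts as zero on $H^*(Z)$.
\end{theorem}
\begin{proof}
Let $\Sigma$ have genus $g$ and $q$ closed outputs, and put $n = 2g+q-2 \ge 1$. Let $W$ be the complex of homotopy orbits of $\int_\Sigma Z$ under the mapping class group $\Gamma_{g,q}$. All the operations in question factor through the correlator
\[ W \longrightarrow Y := Z^{\otimes q}[(2g+2q-2)d]. \]
The cohomology of $Y$ lies in degrees $\le -nd$.

The surface $\Sigma$ is a disc with some number $r$ of bands. By excision, $\int_\Sigma Z \simeq Z \otimes_{T} Z^{\otimes r}$, where $T$ is a tensor product of $2r$ copies of $Z$ or of its opposite. The cone $\bar T$ of the unit of $T$ has cohomology in degrees $\ge 1$. The normalized bar construction has an exhaustive increasing filtration with quotients $Z \otimes \bar T[1]^{\otimes j} \otimes Z^{\otimes r}$. So $\int_\Sigma Z$ has cohomology in degrees $\ge 0$.

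The torus $\mathbb{T} = (S^1)^q$ acts on $W$ and $Y$ by rotating the outputs, and the correlator is equivariant. The complex $W_{h\mathbb{T}}$ is the complex of homotopy orbits of $\int_\Sigma Z$ under the mapping class group of the surface with $q$ punctures. By Harer's theorem \cite{Har86}, this group has virtual cohomological dimension $4g-4+q = 2n-q$. So $W_{h\mathbb{T}}$ has cohomology in degrees $\ge q-2n$.

The Postnikov filtration of $C_*(\mathbb{T})$ gives a finite filtration of $W$ whose quotients are $H_j(\mathbb{T}) \otimes W_{h\mathbb{T}}[j]$, for $0 \le j \le q$. Hence $W$ has cohomology in degrees $\ge -2n$, and the transfer $W_{h\mathbb{T}}[q] \to W$ is surjective on $H^{-2n}$.

If $d \ge 3$, then $-nd < -2n$ and we are done. If $d = 2$, only the degree $-2n$ remains. By naturality of the transfer, the image of the correlator in this degree is contained in the image of $H^{-2n}(Y_{h\mathbb{T}}[q])$. This group is zero, because $Y_{h\mathbb{T}}[q]$ has cohomology in degrees $\le -2n-q$.
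\end{proof}

\begin{corollary}
On a closed connected oriented manifold of dimension at least two with negative sectional curvature, all closed operations of positive genus on $H_*(LM;\kk)$ vanish.
\end{corollary}
\begin{proof}
Such a manifold is aspherical, so $A \simeq \kk[\pi_1 M]$. The centralizer of every nontrivial element of $\pi_1 M$ is infinite cyclic, and so has infinite index. Hence every nontrivial conjugacy class is infinite, and the center of $A$ is $\kk$.
\end{proof}

\end{document}
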